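# Inertia and three-vortex chaos in multi-component Bose–Einstein condensates, derived from the Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional, harmonically trapped Gross–Pitaevskii equation with $n$ components and one vortex in each. The repulsive couplings are nearly equal, and their common value may be arbitrarily large, outside a discrete set. For balanced vortex configurations we derive a second-order law of motion with a controlled error. The vortices move as a rigid top, whose moment of inertia is given by an exact linear-response formula. For two vortices this is Newton's equation with a Lorentz force and a central force. For three vortices of equal winding number we prove chaos, over long finite times, for the Gross–Pitaevskii equation itself. Whenever the intra- and inter-component couplings differ by a sufficiently small nonzero amount, exact solutions perform any prescribed sequence of three kinds of excursion. The admissible length of the sequence grows as an inverse power of the coupling difference.

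## I. Introduction

Point vortices in an ideal fluid obey first-order equations, and three of them in the plane move integrably. A vortex in a multi-component Bose–Einstein condensate (BEC) can behave differently, because the other components fill its core.

Nakamura, Babajanov, Matrasulov and Kobayashi [1] considered a trapped BEC with one vortex in each component. From a Padé-type trial function they obtained particles with inertia, subject to Lorentz and spring forces. They found numerically that three such particles are chaotic. The error of the trial function was not estimated, and the chaos was observed only in the particle model.

Later work determined the force between vortices in different components and the resulting motion [2,3]. Richaud, Penna and Fetter [4] derived a variational model of massive vortices, whose small-mass limit was analysed in [5]. Chaos of three trapped vortices of mixed sign in one component was studied numerically in [6]. Rigorous laws of motion such as [7] are of first order and concern the limit of vanishing core size. Closest to our setting, Charalampidis *et al.* [8] obtained uniformly precessing vortex pairs by rotating a vortex–bright soliton in component space at equal couplings, and simulated unequal couplings. We know of no earlier proof of inertia or chaos for the Gross–Pitaevskii equation (GPE) considered in [1].

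Here we prove both, for nearly equal couplings. This regime surrounds the equal-coupling case simulated in [1]. The core size stays finite, and we use no trial function, Thomas–Fermi approximation or weak-coupling limit.

Several ideas are borrowed. The pseudospin picture is standard [9], and a rigid-body analogy for crossed vortex lines appears in [10]. The convexity argument follows Seiringer [11], and the passage from three spins to a top is familiar from antiferromagnets [12]. We use MacKay's iteration for slow manifolds [13], Melnikov's method for tops [14] and Devaney's spiral mechanism [15]. Finite symbolic sequences were realized for small solutions of other Hamiltonian wave equations in [16].

Section II states the effective dynamics. Section III treats two and three vortices, and Sec. IV discusses the scope of the results. The appendices contain the remaining proofs and integrals.

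## II. Effective dynamics generated by the GPE near equal couplings

In the units of [1], with $n\ge2$, the GPE is

$$
i\partial_t\Phi_j=\Big[H_0+\sum_{k=1}^n g_{jk}|\Phi_k|^2\Big]\Phi_j,\qquad H_0=-\nabla^2+r^2,\qquad \int|\Phi_j|^2=1. \tag{1}
$$

We take $g_{jk}=g+\varepsilon^2h_{jk}$, where $g>0$ and the real symmetric matrix $h$ are fixed and $\varepsilon$ is small. Put $L=-i\partial_\theta$, and let $\Sigma^k$ be the domain of $H_0^{k/2}$. Thus $\Sigma^1$ is the energy space, and $\Sigma^3$ is an algebra embedded in $C^1$. A star denotes the conjugate transpose.

Set $G=ng/2$. Let the radial functions $u,v$ minimize

$$
\mathcal E(u,v)=\int\Big[|\nabla u|^2+|\nabla v|^2+\frac{v^2}{r^2}+r^2\rho+\frac G2\rho^2\Big],\qquad \rho=u^2+v^2,
$$

subject to $\int u^2=\int v^2=1$. Let $\mu_m$ be the lowest eigenvalue of $H_G=H_0+G\rho$ with angular momentum $m$, and put $\omega=\mu_1-\mu_0$.

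**Lemma 1.** *The positive minimizer is unique and analytic in $G\ge0$. The functions $u$ and $ve^{i\theta}$ are eigenfunctions of $H_G$ with eigenvalues $\mu_0$ and $\mu_1$. The ratio $v/u$ increases from $0$ to $\infty$ with positive derivative. For every $G>0$ one has $0<\omega<2$.*

After the substitution $\Phi\to e^{-i(\mu_0+\omega L)t}\Phi$, Eq. (1) has the Hamiltonian

$$
K=\langle\Phi,(H_0-\omega L-\mu_0)\Phi\rangle+\frac g2\int|\Phi|^4+\varepsilon^2\mathcal V(\Phi),\qquad
\mathcal V=\frac12\sum_{j,k}h_{jk}\int|\Phi_j|^2|\Phi_k|^2 .
$$

Define

$$
\psi=(u,\;ve^{i\theta})^T,\qquad \mathcal M=\{Z\in\mathbb C^{n\times2}:Z^*Z=n/2\}.
$$

At $\varepsilon=0$ the fields $Z\psi$ with $Z\in\mathcal M$ are stationary, and they form one $U(n)$ orbit.

To locate their vortices, assign to a unit row $Z_j$ the unit vector ("spin") $\mathbf s_j$ with $Z_j^*Z_j=(1-\mathbf s_j\cdot\boldsymbol\sigma)/2$. Here $\boldsymbol\sigma$ denotes the Pauli matrices. Then

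$$
|Z_j\psi|^2=\frac\rho2\,[1-\mathbf s_j\cdot\mathbf s(\mathbf x)],\qquad
\mathbf s(\mathbf x)=\frac{(2uv\cos\theta,\;2uv\sin\theta,\;u^2-v^2)}{\rho}. \tag{2}
$$

By Lemma 1, $\mathbf s(\mathbf x)$ maps the plane diffeomorphically onto the sphere without its south pole. Unless $\mathbf s_j$ is that pole, $Z_j\psi$ has exactly one zero $\mathbf x_j$, given by $\mathbf s(\mathbf x_j)=\mathbf s_j$. The zero is nondegenerate and has winding number $+1$. A perturbation of size $O(\varepsilon)$ in $\Sigma^3$ moves it by $O(\varepsilon)$ and creates no other zero in a fixed disc. We write $r_0$ for the radius at which $u=v$.

For unit rows, $Z\in\mathcal M$ means $\sum_j\mathbf s_j=0$. We call such configurations *balanced*. The potential energy of the vortices is

$$
U(\mathbf s_1,\dots,\mathbf s_n)=\mathcal V(Z\psi)=\frac18\sum_{j,k}h_{jk}\int\rho^2(1-\mathbf s_j\cdot\mathbf s)(1-\mathbf s_k\cdot\mathbf s).
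$$

The couplings of [1] are $g_{jj}=g_1$ and $g_{jk}=g_2=g$ for $j\ne k$. For them, angular integration gives

$$
\varepsilon^2U=\text{const}+(g_1-g_2)\sum_j(c's_{jz}+c\,s_{jz}^2),\qquad c=\frac18\int(u^4+v^4-4u^2v^2). \tag{3}
$$

The constant $c'$ drops out for balanced configurations.

The linearization of the flow at $\Phi=Z\psi$ and $\varepsilon=0$ is $\mathcal A=-i\mathcal L$, where

$$
\mathcal L\chi=(H_G-\omega L-\mu_0)\chi+2g\,\mathrm{Re}(\Phi^*\chi)\,\Phi .
$$

The inertia is determined by the static response of $\psi$ to a Hermitian $2\times2$ matrix $\Lambda$:

$$
(H_G-\omega L-\mu_0)\chi_\Lambda+2G\,\mathrm{Re}(\psi^*\chi_\Lambda)\,\psi=\Lambda\psi,\qquad
I=\frac n4\,\mathrm{Re}\langle\sigma_x\psi,\chi_{\sigma_x}\rangle. \tag{4}
$$

**Lemma 2.** *There is a set $\mathcal G_n\subset(0,\infty)$, omitting only finitely many points of each bounded interval, such that for $g\in\mathcal G_n$:*

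*(i) $\ker\mathcal A$ is the tangent space of $\mathcal M\psi$, and the generalized kernel has real dimension $4n$;*

*(ii) Eq. (4) is solvable, $I\ne0$ and $c\ne0$.*

*All small $g$ belong to $\mathcal G_n$. For them $I>0$, $c<0$, and*

$$
\mu_m-\mu_0>m\omega\quad\text{for all } m\ge2. \tag{5}
$$

Both lemmas are proved in Appendix A. Our first main result is the following law of motion.

**Theorem 1.** *Fix $g\in\mathcal G_n$ and $T>0$, and let $\varepsilon$ be small.*

*(a) Suppose a solution of (1) stays within $O(\varepsilon)$ of $\mathcal M\psi$ in $\Sigma^1$ for $0\le t\le T/\varepsilon$. Then, in a frame rotating at a constant rate $\tilde\omega=\omega+O(\varepsilon)$, one has $\Phi_j=Z_j\psi+O(\varepsilon)$ with unit rows $Z_j$. Their spins satisfy $\sum_j\mathbf s_j=O(\varepsilon)$ and, with $\tau=\varepsilon t$,*

$$
\frac{d\mathbf s_j}{d\tau}=\boldsymbol\Omega\times\mathbf s_j,\qquad
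I\,\frac{d\boldsymbol\Omega}{d\tau}=-\sum_j\mathbf s_j\times\frac{\partial U}{\partial\mathbf s_j}. \tag{6}
$$

*(b) Every balanced solution of (6) arises in this way from an exact solution of (1), with error $O(\varepsilon)$ in $\Sigma^3$. If all spins are collinear, we require $\boldsymbol\Omega\perp\mathbf s_1$.*

*(c) If (5) holds, every solution that starts within $O(\varepsilon)$ of $\mathcal M\psi$ in $\Sigma^1$ stays within $O(\varepsilon)$ for all time.*

Equation (6) describes a spherical top with moment of inertia $I$. Its angular velocity is an initial datum independent of the vortex positions.

Chaos will come from the next order in $\varepsilon$, so we need a finer reduction. For $Z$ near $\mathcal M$, write

$$
X=Z^*Z-n/2,\qquad Z=Z_0(1+2X/n)^{1/2},\qquad Z_0\in\mathcal M .
$$

Let $\mathcal D=\{|X|\le M\varepsilon\}$ for any fixed $M$, and call $(Z_0,X/\varepsilon)$ the *scaled variables*. For unit rows, $X=-\mathbf S\cdot\boldsymbol\sigma$ with $\mathbf S=\frac12\sum_j\mathbf s_j$.

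**Lemma 3.** *Let $g\in\mathcal G_n$. There are constants $a,\beta_0>0$ and an orthonormal pair of functions $F(X)$, analytic in $X$ with $F(0)=\psi$, such that the following holds for small $\varepsilon$.*

*There is a symplectic embedding $\Psi:\mathcal D\to\Sigma^3$ with $\Psi=Z\psi+O(\varepsilon)$ and $\|\Psi_j\|_2=|Z_j|$. It commutes with spatial rotations and with phase changes of the components. The reduced Hamiltonian is*

$$
H=K\circ\Psi=K_0(X)+\varepsilon^2\mathcal V(ZF(X))+O(\varepsilon^4), \tag{7}
$$

*where the error bound also holds for derivatives in the scaled variables. For unit rows, with a constant $\zeta$,*

$$
K_0=\text{const}+\frac{|\mathbf S|^2}{2I}+\frac\zeta2S_z^2+O(|\mathbf S|^3). \tag{8}
$$

*Let $Z(t)$ be an orbit of $H$ with unit rows that stays in $\mathcal D$ during an interval of length at most $\varepsilon^{-1-\beta_0}$. Then an exact solution of (1), written in the rotating frame, stays within $e^{-a/\varepsilon}$ of $\Psi(Z(t))$ in $\Sigma^3$ during that interval.*

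Theorem 1 and Lemma 3 are proved in Appendix B.

## III. Dynamics of two and three inertial vortices

We now use the couplings $g_1,g_2$ of [1].

### A. Two vortices

Here $\mathbf s_2=-\mathbf s_1$ and $\boldsymbol\Omega=\mathbf s_1\times d\mathbf s_1/d\tau$. Let $(r,\theta)$ be the laboratory position of the first vortex, and put $\vartheta(r)=2\arctan(v/u)$. In the original time, Eq. (6) is the Euler–Lagrange equation of

$$
\frac I2\Big[\vartheta'(r)^2\dot r^2+\sin^2\!\vartheta\,(\dot\theta-\tilde\omega)^2\Big]-2c(g_1-g_2)\cos^2\!\vartheta. \tag{9}
$$

Near the trap centre this is a particle of mass $m_{\rm v}=I\vartheta'(0)^2$. It moves in a uniform magnetic field $-2m_{\rm v}\tilde\omega$ under a linear central force. These are the three ingredients proposed in [1], with different coefficients that are now fixed by the GPE. Since $\theta$ is cyclic, the motion (9) is integrable.

### B. Three vortices

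**Theorem 2.** *Let $n=3$ and $g_2\in\mathcal G_3$, and fix either sign of $g_1-g_2$. Modulo rotations about the trap axis, the top (6) has three orbits $\mathcal C_1,\mathcal C_2,\mathcal C_3$ that are homoclinic to a common equilibrium or periodic orbit. Along them the vortices stay in a bounded region. At the midpoint of $\mathcal C_j$, vortex $j$ is inside the circle $r=r_0$ and the other two are outside it.*

*There is $\beta>0$ with the following property. Fix a tolerance $\delta>0$ and a sufficiently large disc, and let $g_1-g_2\ne0$ be small enough. Then for every word*

$$
(j_1,\dots,j_N)\in\{1,2,3\}^N,\qquad N\le|g_1-g_2|^{-\beta},
$$

*Eq. (1) has a solution whose vortices follow $\mathcal C_{j_1},\dots,\mathcal C_{j_N}$ in turn, within $\delta$ and up to a common rotation. Throughout this motion each component has exactly one zero in the disc, of winding number $+1$.*

**Proof.** Choose $\varepsilon^2=3|c(g_1-g_2)/I|$, so that $h_{jk}=\mp(I/3c)\delta_{jk}$. Upper signs refer to the case $c(g_1-g_2)/I<0$.

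*Step 1: the Hamiltonian to first order.* Fixing $|Z_j|=1$ and removing the phases leaves the phase space $(S^2)^3$. Put

$$
\hat{\mathbf s}_j=(\cos\tfrac{2\pi j}3,\ \sin\tfrac{2\pi j}3,\ 0),\qquad \boldsymbol\nu=(0,0,1).
$$

The balanced configurations are $\mathbf s_j=R\hat{\mathbf s}_j$ with $R\in SO(3)$, and they form a Lagrangian submanifold. The displacements $\mathbf p_j=\mathbf p-(\mathbf p\cdot\hat{\mathbf s}_j)\hat{\mathbf s}_j$, with $\mathbf p\in\mathbb R^3$, arise from its tangent vectors by a quarter turn on each sphere. They therefore form a Lagrangian complement.

The equivariant Lagrangian neighbourhood theorem [17] identifies a neighbourhood of this submanifold with a neighbourhood of the zero section of $T^*SO(3)$. The fibres can be taken tangent to the chosen complement. This gives coordinates $(R,\mathbf m)$ in which

$$
\mathbf S=-\varepsilon I R\,\mathbf m,\qquad \mathbf s_j=R\big(\hat{\mathbf s}_j+\varepsilon\mathbf p_j+O(\varepsilon^2)\big),\qquad p_+=-\tfrac43Im_+ .
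$$

For a vector we write $p_+=p_x+ip_y$. Let $\mathbf e=R^{-1}\hat{\mathbf z}$, so that $s_{jz}=\mathbf e\cdot\hat{\mathbf s}_j+O(\varepsilon)$. Removing rotations about the trap axis at fixed $k=\mathbf m\cdot\mathbf e$ leaves two degrees of freedom.

Call a function of $(\mathbf e,\mathbf m)$ *axial* if it is invariant under their joint rotation about $\boldsymbol\nu$. The term $K_0$ in (7) is axial, since it depends only on $|\mathbf m|$ and $k$.

The interaction term is a sum $\sum_jq(\mathbf s_j;\mathbf S)$, where $q$ is a polynomial of degree two in $\mathbf s_j$. At $\mathbf s_j=R\hat{\mathbf s}_j$ this sum is axial, because

$$
\sum_j\hat{\mathbf s}_j=0,\qquad \sum_j\hat{\mathbf s}_j\hat{\mathbf s}_j^T=\tfrac32(1-\boldsymbol\nu\boldsymbol\nu^T).
$$

The only non-axial term of relative order $\varepsilon$ thus comes from inserting $\mathbf p_j$ in the quadratic part of (3). Using

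$$
\sum_j(\mathbf e\cdot\hat{\mathbf s}_j)(\mathbf e\cdot\mathbf p_j)=-\sum_j(\mathbf e\cdot\hat{\mathbf s}_j)^2(\mathbf p\cdot\hat{\mathbf s}_j)=-\tfrac34\mathrm{Re}(e_+^2p_+),
$$

we obtain

$$
\frac{H-\text{const}}{I\varepsilon^2}=\frac{|\mathbf m|^2}2\pm\frac{e_3^2}2+\varepsilon\Big[\text{axial}\mp\frac{2I}3\mathrm{Re}(e_+^2m_+)\Big]+O(\varepsilon^2). \tag{10}
$$

The symmetry-breaking term depends on $g$ only through the nonzero factor $I$. This allows us to treat strong coupling without knowing $u$ and $v$ explicitly.

*Step 2: homoclinic orbits.* At $\varepsilon=0$ the equations are $\mathbf e'=\mathbf m\times\mathbf e$ and $\mathbf m'=\pm e_3\,\boldsymbol\nu\times\mathbf e$, that is,

$$
e_+'=i(m_3e_+-e_3m_+),\qquad m_+'=\pm ie_3e_+,\qquad e_3'=\mathrm{Im}(\bar m_+e_+),\qquad m_3'=0. \tag{11}
$$

Fix $\kappa\in(\frac12,1)$. Put $\lambda=\sqrt{1-\kappa^2}$ and $\phi=\kappa\tau+\alpha$, where $\alpha$ is arbitrary.

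For the upper sign take $k=m_3=2\kappa$. The equilibrium $\mathbf e=\boldsymbol\nu$ is an equilateral vortex triangle on the circle $r=r_0$. It is a saddle-focus with exponents $\pm\lambda\pm i\kappa$. Define $d>0$ by $\cosh2d=1/\kappa$, and let $A_\pm=\mathrm{sech}(\lambda\tau\mp d)$. The homoclinic orbits, verified in Appendix C, are

$$
e_+=fe^{i\phi},\quad m_+=\bar fe^{i\phi},\quad e_3=1-\frac{\lambda^2}\kappa A_+A_-,\quad f=\lambda\big(e^{i\pi/4}A_++e^{-i\pi/4}A_-\big). \tag{12}
$$

For the lower sign take $k=0$ and $m_3=\kappa$. The periodic orbit $e_3=m_+=0$ is hyperbolic with exponents $\pm\lambda$. Direct substitution shows that it has the homoclinic orbits

$$
e_+=(\kappa+i\lambda\tanh\lambda\tau)e^{i\phi},\qquad m_+=-e_3e^{i\phi},\qquad e_3=\lambda\,\mathrm{sech}\,\lambda\tau. \tag{13}
$$

In both cases $e_+(0)$ is a positive multiple of $e^{i\alpha}$. Let $\mathcal C_j$ be the orbit with $\alpha=2\pi j/3$. At $\tau=0$ its $j$th spin is above the equator and the other two are below, as the theorem states.

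*Step 3: splitting.* The equilibrium or periodic orbit persists for small $\varepsilon$. Within its energy level we measure the separation of its stable and unstable manifolds by $m_3$, on a section away from $\tau=0$. Since $m_3$ generates shifts of $\alpha$, the axial terms do not contribute to Melnikov's formula. Hence

$$
\Delta m_3=C\varepsilon J_\pm\sin3\alpha+O(\varepsilon^2),\qquad J_\pm=\int_{-\infty}^{\infty}e_+^2m_+\big|_{\alpha=0}\,d\tau, \tag{14}
$$

with $C\neq0$. Appendix C evaluates both integrals and shows that $J_\pm>0$. The leading term therefore has a simple zero at each $\mathcal C_j$.

A vortex can reach infinity only if $\mathbf e=-\hat{\mathbf s}_j$, which requires $e_3=0$. On (12) we have $e_3\ge2\kappa-1>0$. For (13), we replace $k=0$ by a small fixed $k<0$ at the same energy. Then

$$
e_3'^2=(1-e_3^2)(\kappa^2-k^2+e_3^2)-(m_3-ke_3)^2 .
$$

The periodic orbit is the double root $e_3=-\kappa k/\lambda^2+O(k^2)>0$, and the continued loops lie above it. The simple zeros in (14) persist, because invariant manifolds depend smoothly on parameters. We take the corresponding loops as $\mathcal C_j$. The vortices are now bounded for both signs.

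*Step 4: arbitrary words.* In the energy level, take a small fixed neighbourhood of the equilibrium or periodic orbit. Its entry and exit sections are annuli around circles in the stable and unstable manifolds. Let $y$ be the signed distance from the stable circle in the entry section.

Straighten the local invariant manifolds. Uniformly in $\varepsilon$, the expansion and contraction rates lie between $\lambda/2$ and $2\lambda$. The angle turns at a rate between $\kappa/2$ and $2\kappa$; here the angle is the argument of the unstable coordinate, or the phase of the periodic orbit. An orbit entering at distance $y$ therefore stays for a time $O(\ln(1/|y|))$ and leaves within $O(|y|^{1/4})$ of the unstable manifold. Up to a bounded term, it turns through an angle between $\frac{\kappa}{4\lambda}\ln\frac1{|y|}$ and $\frac{4\kappa}{\lambda}\ln\frac1{|y|}$.

Call an arc in a small angular window of the entry section *good* if it lies in $\varepsilon^{200}\le|y|\le\varepsilon^8$ and joins the two edges of that strip. For the lower sign we also require it to lie on the side leading to the chosen loops.

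By the bounds above, the image of a good arc winds many times around the exit annulus, within $O(\varepsilon^2)$ of the unstable manifold. For each $j$ it contains a subarc crossing a prescribed small window of $\alpha$ around $\mathcal C_j$. By (14), this subarc returns to the entry section with values of $y$ of both signs and of order $\varepsilon$. It therefore contains a good arc.

Induction gives nested nonempty compact sets of initial points that realize any finite or infinite word. Each letter takes a time $O(\ln(1/\varepsilon))$ in $\tau$.

*Step 5: return to the GPE.* Take $\beta<\beta_0/2$. A word of length $O(\varepsilon^{-2\beta})$ takes a time $t=O(\varepsilon^{-1-2\beta}\ln(1/\varepsilon))$, which is less than $\varepsilon^{-1-\beta_0}$. Lemma 3 supplies the exact solution, and the discussion after (2) locates its zeros. ∎

## IV. Conclusion

We have derived an inertial law for vortices in a trapped multi-component BEC, with an exact moment of inertia and an $O(\varepsilon)$ error. We have also shown that three vortices of equal sign realize all $3^N$ itineraries of length $N\le|g_1-g_2|^{-\beta}$. Both statements concern exact solutions of the GPE, at finite core size and arbitrarily strong coupling.

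The results have the following limits.

- They concern nearly balanced configurations and nearly equal couplings. The required smallness depends on $g$, and the exceptional values of $g$ have not been located.
- The stability condition (5) is proved only for small $g$. At large $g$ we prove that the solutions exist, without asserting that they are stable.
- Infinite words are obtained only for the reduced Hamiltonian.

At exactly $g_1=g_2$, Eq. (6) gives a uniform rotation of the spins. The chaos proved here is caused by the difference of the couplings, and we make no claim about the particular trajectories computed in [1].

## Appendix A: The stationary state and its zero modes

### 1. Proof of Lemma 1

A positive minimizer exists by compactness, and it is smooth and rapidly decreasing. Positivity identifies its Lagrange multipliers with $\mu_0$ and $\mu_1$. For any pair $\tilde\psi=(\tilde u,\tilde ve^{i\theta})$, normalized or not,

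$$
\mathcal E(\tilde u,\tilde v)-\mathcal E(u,v)=\langle\tilde\psi,H_G\tilde\psi\rangle-\mu_0-\mu_1+\frac G2\int(\tilde\rho-\rho)^2. \tag{A1}
$$

This proves uniqueness and strict positivity of the constrained Hessian. The analytic implicit function theorem then gives analyticity in $G$.

Clearly $\omega>0$. The Wronskian $r(uv'-vu')$ vanishes at $0$ and $\infty$. Its derivative $r(r^{-2}-\omega)uv$ is first positive and then negative, so $(v/u)'>0$. At the origin this follows from $v'(0)>0$. The oscillator asymptotics of the two eigenfunctions give $v/u\sim\text{const}\cdot r^{\omega/2}$ at infinity.

It remains to prove $\omega<2$. Put $x=G/\pi$, and split $\mathcal E=T+R+W$ into kinetic, trap and interaction energies. The uncertainty inequalities in the sectors $m=0,1$ give $TR\ge(1+2)^2=9$. We also use the inequality

$$
\int\varrho^2\int r^2\varrho\ \ge\ \frac4{9\pi}\Big(\int\varrho\Big)^3\qquad(\varrho\ge0), \tag{A2}
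$$

whose extremal is $\varrho=(1-r^2)_+$. It gives $WR\ge16x/9$, and hence $\mathcal E\ge2\sqrt{9+16x/9}$.

In (A1) take $\tilde u=0$, and let $\tilde v$ be the optimally dilated $m=1$ oscillator state with $\int\tilde v^2=2$. Its energy is $2\sqrt{16+2x}$, and the right side of (A1) is at least $\omega$. Therefore

$$
\omega\le2\sqrt{16+2x}-2\sqrt{9+16x/9}<2\qquad\text{for }0<x<90 .
$$

Now suppose that $x\ge90$ and $\omega\ge2$. The trial function $rue^{i\theta}$ gives $\omega\le2/\int r^2u^2$, so $\int r^2u^2\le1$. By (A2), $\int u^4\ge4/(9\pi)$, so $W\ge2x/9$. The virial identity $R=T+W$ then yields $\mathcal E\ge4x/9$. But dilated oscillator states give $\mathcal E\le2\sqrt{9+15x/8}$, which is smaller for $x\ge90$. This is a contradiction. ∎

### 2. Proof of Lemma 2

*Small coupling.* At $G=0$ one has $\rho=(1+r^2)e^{-r^2}/\pi$ and $c=-1/(32\pi)$. First-order perturbation theory gives

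$$
\mu_m=2m+2+\frac{(m+3)G}{2^{m+2}\pi}+O(G^2),\qquad \omega=2-\frac G{4\pi}+O(G^2).
$$

For $m=2,3$ the leading terms of $\mu_m-\mu_0-m\omega$ are $G/16\pi$ and $3G/16\pi$. For $m\ge4$, the bound $\mu_m\ge2m+2$ gives at least $(m-3)G/4\pi-O(mG^2)$. Thus (5) holds for small $G$.

Under (5), the operator $H_G-\omega L-\mu_0$ is nonnegative, and its kernel is spanned by the components of $\psi$. So $\mathcal L\ge0$, and $\ker\mathcal L$ consists of the fields $Y\psi$ with $\psi^*(Z^*Y+Y^*Z)\psi=0$. Since $u^2$, $v^2$ and $uve^{\pm i\theta}$ are linearly independent, this means $Z^*Y+Y^*Z=0$. The kernel is therefore the tangent space, of dimension $4n-4$.

A kernel vector is in the range of $\mathcal A$ exactly when it is symplectically orthogonal to the kernel. These vectors are $iZ\Lambda\psi$ with $\Lambda$ Hermitian, so there are four Jordan chains. None is longer than two. Indeed, if $\mathcal A\chi_2=\chi_1$ and $\mathcal A\chi_1=\chi_0\in\ker\mathcal A$, then

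$$
\mathrm{Re}\langle\mathcal L\chi_1,\chi_1\rangle=-\mathrm{Re}\langle\chi_0,\mathcal L\chi_2\rangle=0,
$$

which forces $\chi_0=0$. This proves (i) for small $g$.

*Continuation.* Since $|L|\le H_0/2$, the bound $\omega<2$ makes $H_0-\omega L$ comparable to $H_0$ for every $g>0$. Hence the complexification of $\mathcal A$ is an analytic family with fixed domain and compact resolvent.

Near any $g$, the Riesz projection at zero reduces it to an analytic finite matrix [18]. The geometric and algebraic multiplicities of zero are therefore constant in a punctured neighbourhood of $g$. By connectedness they equal $4n-4$ and $4n$ outside a discrete set. We obtain $\mathcal G_n$ by removing this set and the zeros of the analytic function $c$.

*The inertia.* Let $g\in\mathcal G_n$, and choose $Z$ proportional to the identity in its first two rows. Then $\mathcal L$ restricts to the operator in (4), whose kernel is $\{i\Lambda\psi\}$. The Fredholm alternative gives a unique solution of the form

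$$
\chi_\Lambda=(\mathcal I\Lambda)\psi+\chi_\Lambda^\perp ,
$$

where $\mathcal I\Lambda$ is Hermitian and both components of $\chi^\perp_\Lambda$ are orthogonal to both components of $\psi$.

The map $\mathcal I$ is symmetric because $\mathcal L$ is. If $\mathcal I\Lambda=0$ with $\Lambda\neq0$, then $Z\chi_\Lambda$ would be symplectically orthogonal to the kernel. Its Jordan chain would continue, contradicting (i). So $\mathcal I$ is invertible.

By rotation symmetry, $\mathcal I$ acts as a scalar on the span of $\sigma_x,\sigma_y$. By (4) this scalar is $2I/n$, so $I\neq0$. If $\mathcal L\ge0$, then $I>0$. ∎

## Appendix B: Derivation of the effective dynamics

### 1. Coordinates

Put $\Lambda=\mathcal I^{-1}X/n$. Let $\tilde F(X)$ be the symmetric orthonormalization of the pair $\psi+\chi^\perp_\Lambda$. Set

$$
F=e^{iB(X)}\tilde F,\qquad \Psi^0(Z)=ZF(X),
$$

where $B$ is a linear map into Hermitian matrices, chosen as follows.

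The symplectic potential $\Theta=\mathrm{Re}\langle\Phi,i\,d\Phi\rangle$ pulls back to

$$
\Theta_0+\mathrm{Tr}\Big[(n/2+X)\,i\!\int dF\,F^*\Big],\qquad \Theta_0=\mathrm{Re}\,\mathrm{Tr}(iZ^*dZ).
$$

For $B=0$, the second term starts with an expression bilinear in $X$ and $dX$. Including $B$ adds $-\frac n2d\,\mathrm{Tr}B-\mathrm{Tr}(X\,dB)+O(X^2dX)$. A unique $B$ cancels the bilinear expression. In the scaled variables we then have

$$
(\Psi^0)^*\Theta=\Theta_0+\text{exact}+O(\varepsilon^3). \tag{B1}
$$

Moreover,

$$
\Psi^0=Z_0(\psi+\chi_\Lambda+iB\psi)+O(X^2).
$$

So the tangent space of $\Psi^0$ at $X=0$ is the generalized kernel. At $\varepsilon=0$, $U(n)$ invariance makes $K\circ\Psi^0$ a function $K_0(X)$. Its quadratic part is

$$
\tfrac n2\,\mathrm{Re}\langle\chi_\Lambda,\Lambda\psi\rangle=\tfrac1{2n}\mathrm{Tr}(X\mathcal I^{-1}X),
$$

which gives (8).

Let $P(Z_0)$ be the Riesz projection onto the generalized kernel, and let $Q=1-P$. Their ranges are symplectically orthogonal, and $\mathcal A$ has a bounded inverse on the range of $Q$. Every field near $\mathcal M\psi$ has a unique form $\Phi=\Psi^0(Z)+\eta$ with $P\eta=0$.

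The vector field of the GPE at this point is $-iZ_0\Lambda\psi+\mathcal A\eta+O_2$, where $O_2=O(|X|^2+\|\eta\|^2+\varepsilon^2)$. Projecting, and using $P\dot\eta=-\dot P\eta$, we find

$$
\dot Z_0=-iZ_0\Lambda+O_2,\qquad \dot X=O_2,\qquad Q\dot\eta=\mathcal A\eta+\mathcal R(Z,\eta),\quad \mathcal R=O_2. \tag{B2}
$$

The remainders are analytic for $\eta\in\Sigma^3$. The first two estimates also hold for $\eta\in\Sigma^1$, since $P$ is smoothing.

### 2. Proof of Theorem 1(a) and (c)

In (a), both $X$ and $\eta$ are $O(\varepsilon)$. Consider the matrix $\Gamma=\int\Phi\Phi^*$ of $U(n)$ charges. Since $\eta$ is symplectically orthogonal to the $U(n)$ orbit of $Z_0\psi$, we have $\Gamma=ZZ^*+O(\varepsilon^2)$. Only $\mathcal V$ changes $\Gamma$, so

$$
i\dot\Gamma=\varepsilon^2(DZ_0^*-Z_0D^*)+O(\varepsilon^3),\qquad D=\partial_{\bar Z}\mathcal V(Z\psi)\big|_{Z_0}.
$$

Put $Y=\frac2nZ_0^*\Gamma Z_0-\frac n2$, so that $Y=X+O(\varepsilon^2)$. Differentiating, and using (B2) and $\dot Z_0^*Z_0+Z_0^*\dot Z_0=0$, gives

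$$
i\dot Z_0=Z_0\Lambda(Y)+O(\varepsilon^2),\qquad i\dot Y=[Y,\Lambda(Y)]+\varepsilon^2(Z_0^*D-D^*Z_0)+O(\varepsilon^3).
$$

To this accuracy these are Hamilton's equations for $K_0+\varepsilon^2U$. In terms of spins, the latter read $\dot{\mathbf s}_j=2\nabla_j(K_0+\varepsilon^2U)\times\mathbf s_j$. Writing the traceless part of $Y$ as $-\mathbf S\cdot\boldsymbol\sigma$, we get

$$
\dot{\mathbf s}_j=\Big(\frac{\mathbf S}I+\zeta S_z\hat{\mathbf z}\Big)\times\mathbf s_j+O(\varepsilon^2),\qquad
\dot{\mathbf S}=\zeta S_z\hat{\mathbf z}\times\mathbf S-\varepsilon^2\sum_j\mathbf s_j\times\nabla_jU+O(\varepsilon^3).
$$

The torque has no $z$ component, so $S_z$ is constant up to $O(\varepsilon^2)$. A further rotation at the rate $\zeta S_z(0)$ removes the $\zeta$ terms. With $\mathbf S=\varepsilon I\boldsymbol\Omega$, Gronwall's inequality in $\tau$ proves (a).

Under (5), $\mathcal L$ is coercive in $\Sigma^1$ transversally to the compact manifold $\mathcal M\psi$. Conservation of $K$ then proves (c). ∎

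### 3. The slow manifold

We use the iteration of [13]. Write the first two equations of (B2), in the scaled variables $\xi$, as $\dot\xi=V(\xi,\eta)$. On a fixed complex neighbourhood of $\mathcal D$, and for $\eta=O(\varepsilon^2)$,

$$
V=O(\varepsilon),\qquad \partial_\eta V=O(1),\qquad \mathcal R=O(\varepsilon^2),\qquad \partial_\eta\mathcal R=O(\varepsilon).
$$

Starting from $\eta_0=0$, define

$$
\eta_{l+1}=\mathcal A^{-1}\big[Q\,\partial_\xi\eta_l\,V(\xi,\eta_l)-\mathcal R(\xi,\eta_l)\big].
$$

Shrink the neighbourhood by $C_1\varepsilon$ at each step. Cauchy's estimate gives

$$
\|\eta_{l+1}-\eta_l\|\le C(C_1^{-1}+\varepsilon)\,\|\eta_l-\eta_{l-1}\|,
$$

and the factor is below $1/2$ for large $C_1$. The error in the invariance equation for $\eta_l$ is $\mathcal A(\eta_{l+1}-\eta_l)$, and it obeys the same bound.

After a number of steps proportional to $1/\varepsilon$, half of the neighbourhood remains. We obtain $\eta=O(\varepsilon^2)$, with the same bound on its derivatives. The graph $\Psi^1=\Psi^0+\eta$ is invariant up to an exponentially small error in $\Sigma^3$. Every step respects the symmetries.

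Since $\eta$ is symplectically orthogonal to the kernel,

$$
\mathrm{Re}\langle\eta,i\,d\Psi^0\rangle=O(\varepsilon^3),\qquad \mathrm{Re}\langle Z_0\Lambda\psi,\eta\rangle=0 .
$$

The first relation shows that (B1) also holds for $\Psi^1$. The second shows that $K\circ\Psi^1=K\circ\Psi^0+O(\varepsilon^4)$.

In the scaled variables the inverse of $d\Theta_0$ is $O(1/\varepsilon)$. Moser's homotopy argument therefore removes the error in (B1) by an equivariant change of variables of size $O(\varepsilon^2)$. As $d(K\circ\Psi^1)=O(\varepsilon^2)$, this alters the Hamiltonian by $O(\varepsilon^4)$. The resulting embedding $\Psi$ is symplectic and satisfies (7). Evaluating $\Psi^*\Theta$ on the generator of the $j$th phase gives $\|\Psi_j\|_2=|Z_j|$.

Finally, the Hamiltonian vector field of $H$ is the symplectic projection of the GPE field onto the graph. The projection costs only a power of $\varepsilon$. Hence $\Psi(Z(t))$ solves the GPE with a residual at most $e^{-4a/\varepsilon}$, for some $a>0$.

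### 4. Exact solutions

We use the trichotomy theorem of Lin and Zeng [19]. Let $J$ be anti-self-dual. Let $\mathcal L$ be a bounded symmetric form with finite-dimensional negative and null spaces, uniformly positive on a complement. Then $e^{tJ\mathcal L}$ has finite-dimensional exponentially stable and unstable subspaces, and an invariant complement on which it grows at most polynomially.

Because $\omega<2$, this applies in $\Sigma^1$ with $J=-i$. The estimates pass to $\Sigma^3$, the domain of $\mathcal A$ in $\Sigma^1$. Let $\Pi_+$ project onto the unstable subspace, and let $\Pi_-=1-\Pi_+$. For some $\ell$ and all $t\ge0$,

$$
\|e^{t\mathcal A}\Pi_-\|\le C(1+t)^\ell,\qquad \|e^{-t\mathcal A}\Pi_+\|\le Ce^{-t/C}.
$$

Consider an orbit on $[0,t_1]$. Write $Z_0(t)=\mathcal U(t)Z_0(0)$, with $\mathcal U$ unitary, $\mathcal U(0)=1$ and $\dot{\mathcal U}=O(\varepsilon)$. Substituting $\Phi=\Psi(Z(t))+\mathcal Uw$ gives

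$$
\dot w=\mathcal Aw+\mathcal N(t,w),
$$

with $\mathcal A$ taken at $Z_0(0)$. Here $\mathcal N(t,0)=O(e^{-4a/\varepsilon})$, and $\mathcal N$ has Lipschitz constant $O(\varepsilon)$ on $\|w\|\le\varepsilon$. We solve

$$
w(t)=e^{t\mathcal A}\Pi_-w_b+\int_0^te^{(t-s)\mathcal A}\Pi_-\mathcal N\,ds-\int_t^{t_1}e^{(t-s)\mathcal A}\Pi_+\mathcal N\,ds,
$$

where $(w_b)_j=b_j\Psi_j(Z(0))$, $b\in\mathbb R^n$ and $|b|\le e^{-4a/\varepsilon}$.

Use the norm $\sup_te^{-\gamma t}\|w(t)\|$ with $\gamma=\varepsilon^{1/(\ell+2)}$. The integral operators have norm $O(\gamma^{-\ell-1})$, so the Lipschitz constant of the right side is $O(\gamma)$. If $\beta_0<1/(\ell+2)$ and $t_1\le\varepsilon^{-1-\beta_0}$, then $\gamma t_1=o(1/\varepsilon)$. The map is therefore a contraction on the ball of radius $e^{-2a/\varepsilon}$. Its fixed point has norm $O(\gamma^{-\ell-1}e^{-4a/\varepsilon})$, and $\|w(t)\|\le e^{-a/\varepsilon}$ throughout the interval.

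It remains to fix the particle numbers. The unstable subspace is symplectically orthogonal to the kernel, so its real inner product with each component of $\Psi$ is $O(\varepsilon)$. Consequently

$$
\|\Phi_j(0)\|_2^2-1=2b_j+O(\gamma e^{-4a/\varepsilon}).
$$

By Brouwer's theorem, some $b$ makes all these differences vanish. This completes the proof of Lemma 3.

For Theorem 1(b), displace the initial spins by $O(\varepsilon)$ so that $\mathbf S=\varepsilon I\boldsymbol\Omega(0)+O(\varepsilon^2)$. This is possible because their tangent planes span $\mathbb R^3$, or span $\mathbf s_1^\perp$ in the collinear case. By (7) and (8), the resulting orbit of $H$ follows (6) within $O(\varepsilon)$ in the frame of part (a). It stays in $\mathcal D$ for $t\le T/\varepsilon$ if $M$ is large, so Lemma 3 applies. ∎

## Appendix C: Calculation of the Melnikov integrals

Put $q=3\kappa/\lambda$ and $y=\lambda\tau$.

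### 1. Integral $J_+$

We first check (12). With $w=\tanh(y-d)$, one has $A_-/A_+=\kappa/(1+\lambda w)$. This identity and its mirror image give

$$
A_+'=\kappa A_--e_3A_+,\qquad A_-'=-\kappa A_++e_3A_- .
$$

Hence $f'=i(\kappa f-e_3\bar f)$ and $e_3'=\mathrm{Im}f^2$, which imply (11).

The integral is

$$
J_+=\lambda^2e^{i\pi/4}\int(A_+^2+A_-^2)(A_+-iA_-)\,e^{iqy}\,dy .
$$

Under $y\to y+i\pi$ the integrand is multiplied by $-e^{-\pi q}$. Its poles in the intervening strip are at $\pm d+i\pi/2$. At $y=d+i\pi/2+z$,

$$
iA_+=\frac1z-\frac z6+\cdots,\qquad iA_-=\frac\kappa\lambda-\frac{\kappa z}{\lambda^2}+\cdots .
$$

The residue there is $ie^{iqd-\pi q/2}$ times

$$
-\frac{q^2+1}2+\frac{q\kappa}\lambda+\frac{i\kappa}{\lambda^2}+\frac{\kappa^2}{\lambda^2}=-\frac{1-2i\kappa}{2\lambda^2}.
$$

The other pole contributes the complex conjugate term to $J_+$. Thus

$$
J_+=\frac{\pi\sqrt{1+4\kappa^2}}{\cosh(\pi q/2)}\,\cos\Big(\frac\pi4+qd-\arctan2\kappa\Big).
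$$

Now $qd=3d/\sinh2d$ lies in $(0,\frac32)$, and $\arctan2\kappa$ lies in $(\frac\pi4,\frac\pi2)$. The argument of the cosine is therefore in $(-\frac\pi4,\frac32)$, and $J_+>0$.

### 2. Integral $J_-$

Let $E=\pi\,\mathrm{sech}(\pi q/2)$. The integrals of $e^{iqy}\,\mathrm{sech}\,y$ against $1$, $\tanh y$ and $\tanh^2y$ are $E$, $iqE$ and $(1-q^2)E/2$. From (13),

$$
J_-=-E\Big[\kappa^2-2\kappa\lambda q-\frac{\lambda^2(1-q^2)}2\Big]=\frac{\pi}{2\cosh(\pi q/2)}>0 .
$$
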